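\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand*{\K}{\underline{K}}
\newcommand*{\SU}{\mathit{SU}(2)_L}
\newcommand*{\tvec}[1]{\boldsymbol{#1}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\low}{^{\le\Lambda}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{The gauge orbit space of arbitrary electroweak Higgs multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beyond doublets, the bilinears of Higgs multiplets do not determine the gauge orbit. We show that the bilinears of composite multiplets do, and we find their exact domain. Apart from linear identities, it is given by positive semidefiniteness and by the condition that each rank is at most the corresponding multiplicity. For fixed hypercharges and multiplicities up to $m$, composites of degree $O(m\log^2 m)$ suffice for any number of multiplets. This is optimal up to the logarithms. The proof rests on a flat extension theorem for gauge orbits, which also gives a rank test for global minima of the potential.
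\end{abstract}

\section{Introduction}

Gauge-invariant bilinears have been a standard tool for the two-Higgs-doublet model for twenty years~\cite{Maniatis:2006fs,Nishi:2006tg,Ivanov:2006yq}. They owe this to two facts, which hold for any number of doublets~\cite{Maniatis:2006fs,Ivanov:2010ww,Maniatis:2015gma}. The matrix of the scalar products $\varphi_b^\dagger\varphi_a$ fixes the fields up to a gauge transformation, and its domain consists of all positive semidefinite matrices of rank at most two. Stability and symmetry breaking can therefore be studied without reference to a gauge.

Is there a similar description of triplets, quadruplets and higher multiplets? This question was taken up by Maniatis~\cite{Maniatis:2024}. He showed that the bilinear matrices of multiplets of multiplicity $m$ are precisely the positive semidefinite matrices of rank at most $m$. Appendix~A of~\cite{Maniatis:2024} also states that this matrix fixes the gauge orbit. The argument given there, however, fixes the fields up to an element of $U(m)$, and for $m\ge3$ this is in general not a gauge transformation. For instance, the two configurations
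\begin{equation}
\varphi=(1,0,0)^{\mathrm T},\qquad \varphi=(0,1,0)^{\mathrm T}
\end{equation}
of one triplet both have $\varphi^\dagger\varphi=1$. With $\tvec T$ the isospin generators, the invariant $(\varphi^\dagger\tvec T\varphi)^2$ equals one for the first and zero for the second. Likewise, the model of two doublets and three triplets in~\cite{Maniatis:2024} has 13 bilinears, but at least $26-4=22$ gauge-invariant degrees of freedom.

Let us recall what is known about the full orbit space. Its use for Higgs potentials goes back to~\cite{Abud:1981tf,Kim:1981xu}. Procesi and Schwarz~\cite{PS} found the inequalities which define it, provided that generators of the invariants and all relations among them are given. The degree bounds of Derksen for generators and relations~\cite{Derksen1,Derksen2} grow with the number of fields. Jordan's classical bound for $\mathit{SU}(2)$ is of order $m^6$ and concerns the generators only; see~\cite{KW}. Invariants of low degree can determine generic orbits of the rotation group, see for instance~\cite{BEKK}, but vacua are usually not generic. For a doublet together with one further multiplet, the range of the quartic invariants has been studied in~\cite{Kannike,JL} and determined, in part numerically, up to the sextuplet in~\cite{MJL}.

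Here we shall extend both facts about doublets to any number of arbitrary multiplets. We apply the construction of~\cite{Maniatis:2024} to composite multiplets, that is, to multiplets which are polynomials in the fields. We show that, from an explicit degree on, their bilinears are in one-to-one correspondence with the gauge orbits. The only nonlinear conditions on these bilinears are the familiar ones on positivity and rank. No generators or relations of the invariants have to be computed.

The bilinear matrices of composite multiplets are the blocks of an invariant moment matrix~\cite{CKS,RTAL}. The flat extension theorem of Curto and Fialkow~\cite{CF}, generalized to $*$-algebras in~\cite{MS}, says that a positive moment matrix comes from finitely many points once its rank stops growing with the degree. For a continuous gauge orbit the rank never stops growing. Our main tool is a flat extension theorem in which only the blocks of small isospin have to stabilize, and in which orbits take the place of points.

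Finally, we apply the results to the potential and to CP symmetry, and we work out the case of triplets. The proofs of the two theorems are given in the appendices.

\section{Composite Higgs multiplets}
\label{sec:composite}

We consider finitely many complex multiplets $\varphi_a$ of the group $G=\SU\times U(1)_Y$, and denote the largest of their multiplicities by $m$. The hypercharges $Y_a$ are assumed to be commensurate. In a suitable unit they are then integers $y_a$, and we set
\begin{equation}\label{ell}
q=\max_a|y_a|,\qquad
\ell=\begin{cases}2&\text{for } q\le1,\\ 4q&\text{for } q\ge2.\end{cases}
\end{equation}
Multiplets with one common hypercharge have $q\le1$. By a polynomial we mean a polynomial in the field components and their complex conjugates.

A \emph{composite multiplet} of type $(r,y)$ is a column $\Phi$ of $r$ polynomials which transforms like a Higgs multiplet of multiplicity $r$ and hypercharge $y$. In the symmetric tensor notation of~\cite{Kannike,Maniatis:2024}, composites are obtained by multiplying tensors, contracting some indices with $\epsilon$ and symmetrizing the others. The constant $1$ is a composite of type $(1,0)$.

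We fix a degree $D$. For each type we choose a basis $\Phi_\alpha$ of the composites of degree at most $D$, with homogeneous elements, and form the gauge-invariant matrix
\begin{equation}\label{Kdef}
\K^{(r,y)}_{\alpha\beta}=\Phi_\beta^\dagger\Phi_\alpha\;.
\end{equation}
Only finitely many types occur. We write $\K^{(r,y)}_k$ for the submatrix which belongs to the composites of degree at most $k$. The bilinears of~\cite{Maniatis:2024} appear at $k=1$.

For every field configuration the values of the matrices~\eqref{Kdef} have three properties.
\begin{itemize}
\item[(A)] The entry $1^\dagger1$ equals one, and the entries satisfy all linear identities which hold among the polynomials $\Phi_\beta^\dagger\Phi_\alpha$.
\item[(B)] Each $\K^{(r,y)}$ is hermitian and positive semidefinite.
\item[(C)] $\rank\K^{(r,y)}\le r$.
\end{itemize}
The identities in (A) are Fierz identities. They express that a product of fields can be divided in several ways between $\Phi_\beta^\dagger$ and $\Phi_\alpha$, and they are found by comparing coefficients. The polynomials $\Phi_\beta^\dagger\Phi_\alpha$ span the invariants of degree at most $2D$, as we see by splitting a monomial into two halves and averaging over $G$. Hence (A) says that
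\begin{equation}\label{Ldef}
\K^{(r,y)}_{\alpha\beta}=L(\Phi_\beta^\dagger\Phi_\alpha),\qquad L(1)=1,
\end{equation}
for a unique linear functional $L$ on these invariants. In terms of the symmetric sums $s_i$ of the eigenvalues of a hermitian $\K^{(r,y)}$, conditions (B) and (C) take the same form as in~\cite{Maniatis:2015gma,Maniatis:2024},
\begin{equation}
s_i\ge0\quad\text{for } i\le r,\qquad s_i=0\quad\text{for } i>r\;.
\end{equation}

Our main result is that there are no further conditions. Let
\begin{equation}\label{D0}
c=\frac{5\ell}{2}+\lceil\log_2m\rceil,\qquad
\rho=5\ell(m-1)+1,\qquad
D_0=\min\Big\{36\,m\,c^2,\ \frac{\ell\rho(\rho+1)}{2}\Big\}\;.
\end{equation}

\begin{theorem}\label{thm:domain}
Let $D\ge D_0$ be even. Numerical matrices $\K^{(r,y)}$ are the bilinear matrices of a field configuration if and only if they satisfy {\rm(A)}, {\rm(B)} and {\rm(C)}. The configuration is unique up to an $\SU\times U(1)_Y$ transformation. For $D\ge2D_0$, condition {\rm(C)} can be replaced by the single quadratic equation
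\begin{equation}\label{quadric}
\tr\big[(\K^{(1,0)})^2\big]=\big[\tr\K^{(1,0)}\big]^2\;.
\end{equation}
\end{theorem}

This is proven in appendix~\ref{app:domain}. The theorem covers all configurations, whatever their unbroken subgroup, and $D_0$ does not depend on the number of multiplets. Real multiplets are included by setting the squared norm of their imaginary part to zero, which is one more linear condition.

For fixed hypercharges we have $D_0=O(m\log^2m)$. Only the logarithms can be improved, since for $m\ge2$ and $q\ge1$ uniqueness in general requires
\begin{equation}\label{lower}
D\ge\tfrac12(q+1)(m-1)\;.
\end{equation}
This can be seen as follows. We take three multiplets of isospin $T=(m-1)/2$ with hypercharges $q,q,1$. In each we keep a single component, called $z_1,z_2,z_3$, with $T_3=T,\,T-1,\,-T$, respectively. In a monomial of an invariant, let $a_i$ be the exponent of $z_i$ minus that of $\bar z_i$. Conservation of $T_3$ and of hypercharge gives
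\begin{equation}\label{expo}
(a_1,a_2,a_3)=j\,\big(T(q+1)-1,\ -T(q+1),\ q\big),
\end{equation}
where $j=-a_1-a_2$ is an integer. For $j\ne0$ the monomial has degree at least $(q+1)(m-1)$. If~\eqref{lower} fails, all configurations
\begin{equation}\label{theta}
(z_1,z_2,z_3)=(1,1,e^{i\theta})
\end{equation}
therefore have the same matrices~\eqref{Kdef}. A gauge transformation between two of them preserves the top component of the first multiplet, so it is generated by $T_3$ and $Y$. It then preserves the monomial with $j=2$, that is, $e^{2iq\theta}$. Hence~\eqref{theta} contains a continuum of different orbits.

The degree $D_0$ is a bound for the worst case. For given matrices one can often stop much earlier. Suppose that (A) and (B) hold. We call a multiplet \emph{active} if $L(\varphi_a^\dagger\varphi_a)>0$. Let $n+1$ be the largest multiplicity of an active multiplet, with $n=0$ if there is none. We call the matrices \emph{flat at degree $k$} if $k+\ell\le D$ and
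\begin{equation}\label{flat}
\rank\K^{(r,0)}_{k+\ell}=\rank\K^{(r,0)}_{k}\qquad\text{for all } r\le5\ell n+1\;.
\end{equation}

\begin{theorem}\label{thm:flat}
Let the matrices $\K^{(r,y)}$ satisfy {\rm(A)} and {\rm(B)} and be flat at degree $k$. Put $\nu=\rank\K^{(1,0)}_k$. Then there are $\nu$ gauge-inequivalent configurations $\varphi_{(i)}$ and weights $w_i>0$ such that
\begin{equation}\label{mixture}
L(I)=\sum_{i=1}^\nu w_i\,I(\varphi_{(i)})
\end{equation}
for all invariants $I$ of degree at most $2D-1$. If moreover $D$ is even and $\rank\K^{(1,0)}=1$, the matrices are the bilinear matrices of exactly one gauge orbit.
\end{theorem}

The proof is given in appendices~\ref{app:null} to~\ref{app:flat}. Note that the step $\ell$ in~\eqref{flat} does not depend on the size of the multiplets.

\section{The Higgs multiplet potential}

Every gauge-invariant potential $V$ of degree at most $2D-1$ is a linear function $L(V)$ of the matrices~\eqref{Kdef}. This includes terms such as the coupling of two doublets to a triplet, which cannot be written with the elementary bilinears. For $D$ as in theorem~\ref{thm:domain}, minimizing $V$ is the same as minimizing this linear function on the domain (A), (B), (C).

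If we drop (C), we obtain for any $D$ a convex problem, the symmetry-reduced moment relaxation of~\cite{Lasserre,RTAL}. Its minimum is a lower bound on $V$. Suppose that it is attained at flat matrices. By~\eqref{mixture} the lower bound is then an average of values of $V$. Hence the potential is stable, the bound is exact, and all $\nu$ orbits are global minima. The usual flatness test~\cite{CF} cannot give this conclusion for a vacuum which breaks the gauge symmetry. It yields a unique measure on finitely many points, and for an invariant $L$ these points have to be fixed by the connected group $G$.

Let us turn to electroweak symmetry breaking. Beyond doublets, an elementary bilinear matrix of rank one does not imply a neutral vacuum, since a single multiplet never gives a larger rank. Instead we use the composites
\begin{equation}
\sigma=\sum_aY_a^2\,\varphi_a^\dagger\varphi_a,\qquad
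\tvec\tau=-\sum_aY_a\,\varphi_a^\dagger\tvec T\varphi_a,\qquad
\Psi_a=(\tvec\tau\cdot\tvec T+\sigma Y_a)\,\varphi_a\;.
\end{equation}
A configuration with $\sigma>0$ is gauge equivalent to one which conserves $Q=T_3+Y$ if and only if
\begin{equation}\label{neutral}
\sum_a\Psi_a^\dagger\Psi_a=0\;.
\end{equation}
For $D\ge3$ this is one linear equation for the bilinears. Indeed, if $Q\varphi_a=0$ for all $a$, then $\tvec\tau=(0,0,\sigma)$ and $\Psi_a=0$. Conversely, \eqref{neutral} gives $0=\sum_aY_a\varphi_a^\dagger\Psi_a=\sigma^2-\tvec\tau^2$. We can thus rotate $\tvec\tau$ to $(0,0,\sigma)$, and then $\sigma Q\varphi_a=\Psi_a=0$.

These neutral vacua are flat at degree $k=5\ell+2$, however large the multiplets are. To see this, note that on their orbit a polynomial of hypercharge zero is a function on the sphere $\mathit{SU}(2)/U(1)$. We have to obtain the spaces $H_s$ of spherical harmonics for all $s\le\Lambda=5\ell n/2$. The components of $\tvec\tau$ span $H_1$. The totally symmetric product of a largest active multiplet with its conjugate spans $H_n$, and $n\ge1$. The product $H_sH_{s'}$ is the sum of $H_{|s-s'|},H_{|s-s'|+2},\ldots,H_{s+s'}$. Hence $5\ell/2$ factors $H_n$ give all $s\le\Lambda$ with $\Lambda-s$ even, and one more factor $H_1$ gives the others. Each factor has degree two. For a common hypercharge, flatness of a neutral vacuum is therefore visible at $D=14$ for every $m$.

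\section{Symmetries and CP transformations}

A change of basis mixes multiplets of the same type by a unitary matrix $U$. It maps composites to composites of the same type and degree, $\Phi_\alpha(U\varphi)=\hat U_{\alpha\beta}\Phi_\beta(\varphi)$. The bilinear matrices transform as
\begin{equation}\label{basis}
\K^{(r,y)}\to\hat U\,\K^{(r,y)}\,\hat U^\dagger\;.
\end{equation}
Since the Clebsch--Gordan coefficients are real, we can choose all $\Phi_\alpha$ with real coefficients. The standard CP transformation $\varphi_a\to\varphi_a^*$ of a constant configuration then acts as
\begin{equation}\label{CP}
\K^{(r,y)}\to\big(\K^{(r,y)}\big)^{\mathrm T}\;.
\end{equation}

Let $D$ be as in theorem~\ref{thm:domain}. By the uniqueness statement, a vacuum respects one of these symmetries up to a gauge transformation if and only if its matrices are fixed by~\eqref{basis} or~\eqref{CP}, respectively. In particular, it respects standard CP if and only if all $\K^{(r,y)}$ are real.

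The corresponding condition on the elementary bilinears~\cite{Maniatis:2024} is necessary, but for $m\ge3$ it is not sufficient. For $q=1$ and $\theta=\pi/4$, the elementary bilinear matrix of~\eqref{theta} is the unit matrix. Nevertheless CP changes the sign of $e^{2i\theta}$ and so leads to a different orbit.

\section{Example of an arbitrary number of triplets}

The constants in~\eqref{D0} are generous. For triplets with a common nonzero hypercharge they give $D_0=462$. We show directly that in this case (A), (B), (C) describe the orbit space already for $D=2$, the smallest value allowed by~\eqref{lower}.

We write the triplets as Cartesian vectors $\tvec t_a\in\mathbb C^3$. The invariants of degree at most four are spanned by $1$, the bilinears $\bar{\tvec t}_b\cdot\tvec t_a$, the products of two bilinears, and the products $\bar S_{cd}S_{ab}$ with $S_{ab}=\tvec t_a\cdot\tvec t_b$.

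Suppose that (A), (B), (C) hold. Since $\K^{(3,1)}$ has rank $h\le3$, a linear change of the triplets gives $L(\bar{\tvec t}_b\cdot\tvec t_a)=\delta_{ab}$ for $a,b\le h$ and makes the other triplets inactive. By lemma~\ref{lem:null} below, inactive triplets drop out of $L$, and we set them to zero. Since $\K^{(1,0)}$ has rank one, $L$ factorizes on products of two bilinears. Since $\K^{(1,2)}$ has rank at most one, we have $L(\bar S_{cd}S_{ab})=\bar\kappa_{cd}\kappa_{ab}$ with a symmetric matrix $\kappa$. A unitary change of basis gives $\kappa_{ab}=\kappa_a\delta_{ab}$ with $\kappa_a\ge0$. Thus $L$ is determined by $h$ and the $\kappa_a$.

The matrix $\K^{(3,0)}$ of the composite triplets $\tvec t_a\times\bar{\tvec t}_b$ now reads
\begin{equation}
\K^{(3,0)}_{ab,cd}=\delta_{ac}\delta_{bd}-\kappa_a\kappa_b\,\delta_{ad}\delta_{bc}\;.
\end{equation}
Its eigenvalues are $1-\kappa_a^2$ and, for $a<b$, $1\pm\kappa_a\kappa_b$. Positivity gives $\kappa_a\le1$. The rank condition forces all $\kappa_a$ to equal one for $h=3$, and at least one of them for $h=2$. In every case the configuration
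\begin{equation}
\tvec t_a=\sqrt{\frac{1+\kappa_a}{2}}\;\tvec e_a+i\sqrt{\frac{1-\kappa_a}{2}}\;\tvec e_a',\qquad a\le h,
\end{equation}
needs at most three real orthonormal vectors $\tvec e_a,\tvec e'_a$. It therefore exists, and it reproduces $L$.

Two configurations with the same matrices have the same bilinears and, after a hypercharge rotation, the same $S_{ab}$. Their real and imaginary parts then have the same scalar products, so they are related by an element of $O(3)$. This is a gauge transformation, because $-1$ is a hypercharge rotation.

\section{Conclusions}

We have determined the gauge orbit space of any number of Higgs multiplets with arbitrary isospins and commensurate hypercharges. The positivity and rank conditions of~\cite{Maniatis:2024} describe it exactly when they are imposed on composite multiplets, together with the Fierz identities. This restores the one-to-one correspondence with the gauge orbits, which the elementary bilinears lose beyond doublets. It also gives necessary and sufficient conditions for a vacuum to respect a symmetry.

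The flat extension theorem behind this result turns a comparison of ranks into a certificate for global minima. We have not shown that the convex relaxation of every stable potential has a flat minimum. Nor have we found the smallest admissible degree. For a common hypercharge it lies between $m-1$ and $O(m\log^2m)$, and the lower value is the right one for models of doublets and for models of triplets.

\appendix

\section{Null polynomials}
\label{app:null}

We assume (A) and (B) with $D\ge2$, and extend $L$ to all polynomials of degree at most $2D$ by averaging over $G$. On polynomials of degree at most $D$ we define the invariant form
\begin{equation}
\langle a,b\rangle=L(\bar ab)\;.
\end{equation}
By Schur's lemma it is the direct sum of $r$ copies of $\K^{(r,y)}/r$ for each type, so it is positive semidefinite. We call a polynomial $a$ of degree at most $D$ \emph{null} if $\langle a,a\rangle=0$. Null polynomials are orthogonal to all others and form a representation of $G$. In particular, if one component of a composite is null, all are. The rank of $\K_k^{(r,y)}$ counts the composites of type $(r,y)$ and degree at most $k$ which are independent modulo null ones.

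Let $\cN_d$ be the span of the products $ab$ with $a$ null and $\deg a+\deg b\le d$.

\begin{lemma}\label{lem:null}
The elements of $\cN_{D-1}$ are null, and $L$ vanishes on $\cN_{2D-1}$. If $D$ is even and $\rank\K^{(1,0)}=1$, then $I-L(I)$ is null for every invariant $I$ of degree at most $D$, the elements of $\cN_D$ are null, and $L$ vanishes on $\cN_{2D}$.
\end{lemma}

\begin{proof}
Let $x_i$ be the real and imaginary parts of the field components. If $a$ is null of degree at most $D-2$, then $\|x_ia\|^2=\langle a,x_i^2a\rangle=0$. By induction $\cN_{D-1}$ is null. An element of $\cN_{2D-1}$ is a sum of products of a null polynomial with a monomial of degree at most $D$, so $L$ vanishes on it.

Now let $\rank\K^{(1,0)}=1$. Then $I$ equals a constant modulo null polynomials, and this constant is $\langle1,I\rangle=L(I)$. Put $N=\sum_ix_i^2$ and $N_0=L(N)$. Summing over all ordered products $b$ of $D-2$ coordinates we get, for even $D$,
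\begin{equation}
\sum_b\|(N-N_0)b\|^2=\|(N-N_0)N^{D/2-1}\|^2=\big|\langle N-N_0,N^{D/2-1}\rangle\big|^2=0\;.
\end{equation}
Together with the first part, this shows that $(N-N_0)b$ is null for $\deg b\le D-2$. Hence $L((N-N_0)b)=0$ for $\deg b\le2D-2$. If $a$ is null of degree at most $D-1$, it follows that $\sum_i\|x_ia\|^2=L(N\bar aa)=N_0\|a\|^2=0$. The remaining claims follow as before.
\end{proof}

\section{Hypercharge}
\label{app:hyper}

In the appendices, \emph{neutral} means of hypercharge zero. Every neutral monomial is a product of neutral monomials of degree at most $\max(1,2q)\le\ell$. Indeed, we can split off the neutral variables and order the others such that the running hypercharge stays in $(-q,q]$. For this we take a positive factor whenever the running value is $\le0$, and a negative one otherwise. Among any $2q+1$ consecutive running values two coincide, and the factors between them can be split off.

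\begin{lemma}\label{lem:abelian}
Let $z_1,\ldots,z_M$ be complex variables with integer hypercharges $|y_i|\le q$. Let $\chi$ be a linear functional on the neutral polynomials of degree at most $\ell$, with $\chi(1)=1$, $\chi(\bar u)=\overline{\chi(u)}$ and $\chi(|z_i|^2)\ge0$. Suppose that
\begin{equation}\label{binom}
\chi(u)\chi(v)=\chi(u')\chi(v')
\end{equation}
for all neutral monomials of degree at most $\ell$ with $uv=u'v'$. Then $\chi$ is the evaluation at a point of $\mathbb C^M$.
\end{lemma}

\begin{proof}
For $q\le1$ we replace variables by their conjugates so that $y_i\in\{0,1\}$. To a neutral variable we give the value $\chi(z_i)$. For the others, the hermitian matrix $\chi(z_i\bar z_j)$ has vanishing $2\times2$ minors and a nonnegative diagonal. It is therefore of the form $\zeta_i\bar\zeta_j$, and we put $z_i=\zeta_i$.

Let $q\ge2$. Since $\ell$ is even, \eqref{binom} shows that $|\chi(u)|^2$ is the product of the numbers $\chi(|z_i|^2)$ over the factors of the monomial $u$. We set the variables with $\chi(|z_i|^2)=0$ to zero and rescale the others to $\chi(|z_i|^2)=1$. Then $\chi(u)$ is a phase. It depends only on the vector $a\in\mathbb Z^M$ of the exponents of the $z_i$ minus those of the $\bar z_i$. Write $|a|=\sum_i|a_i|$ and $\Gamma=\{a:a\cdot y=0\}$. We have
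\begin{equation}\label{local}
\chi(a)\chi(b)=\chi(a+b)\qquad\text{for } a,b\in\Gamma,\quad |a|,|b|,|a+b|\le\ell\;.
\end{equation}
This follows from~\eqref{binom}, because the $(|a|+|b|-|a+b|)/2$ cancelling factors $|z_i|^2$ can be distributed over $u'$ and $v'$ without exceeding the degree $\ell$. It suffices to extend $\chi$ to a character of $\Gamma$. Such a character extends to $\mathbb Z^M$ and gives the phases of the $z_i$.

If all remaining $y_i$ vanish, this is clear. Otherwise let $|y_1|$ be maximal, and let $C$ be the subgroup of $\mathbb Z/y_1\mathbb Z$ generated by the $y_i$. For $\gamma\in C$ choose a shortest vector $v_\gamma$ with $v_\gamma\cdot y\equiv\gamma$. The partial sums along a shortest representation, and their negatives, give at least $2|v_\gamma|$ elements of $C$, since a cyclic group has at most one element of order two. Hence $|v_\gamma|\le q/2$.

For $a\cdot y\equiv0$ put $[a]=a-(a\cdot y/y_1)\,e_1\in\Gamma$, where the $e_i$ are the unit vectors. This map is additive and $|[a]|\le2|a|$. For $|b|\le q$ we define an operator on the space with basis $|\gamma\rangle$, $\gamma\in C$, by
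\begin{equation}
U(b)|\gamma\rangle=\chi\big([v_\gamma+b-v_{\gamma+b\cdot y}]\big)\,|\gamma+b\cdot y\rangle\;.
\end{equation}
The argument of $\chi$ has length at most $4q=\ell$. By~\eqref{local}, $U(b)U(b')=U(b+b')$ whenever all three are defined. As $q\ge2$, the $U(e_i)$ commute, and $U$ extends to a representation of $\mathbb Z^M$. The subgroup $\Gamma$ acts on $|0\rangle$ by a character $\psi$. If $a\in\Gamma$ and $|a|\le2q$, we write $a=b+b'$ with $|b|,|b'|\le q$ and find
\begin{equation}
\psi(a)=\chi([b-v_{b\cdot y}])\,\chi([v_{b\cdot y}+b'])=\chi(a)\;.
\end{equation}
By the factorization of neutral monomials, $\psi$ agrees with $\chi$ wherever $\chi$ is defined.
\end{proof}

\section{Coupling through small multiplets}
\label{app:koszul}

We now show that composites of small isospin can be built, and all relations among them obtained, without passing through large isospin. This is an analogue for $\mathit{SU}(2)$ of the rearrangement lemma of Steinitz~\cite{Steinitz}. Koszul complexes have been used to confine covariants to a window of weights in~\cite{SVdB}, where the window grows with the number of variables.

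We call the eigenvalue of $T_3$ the weight. A vector of definite weight which is annihilated by the raising operator $T_+$ is called a top vector. Let $E$ be a finite-dimensional representation of $\SU$ with isospins at most $J$, and let $S=\bigoplus_jS_j$ be its symmetric algebra. We put $\Lambda=5J$. For a representation $B$, let $B\low$ be the sum of its components of isospin at most $\Lambda$, and let $\pi$ be the projection onto $B\low$. The span of the vectors of weight at least $\mu$ is denoted by $B_{\ge\mu}$.

For a top vector $z\in A\otimes B$ of weight $\lambda$ we have
\begin{equation}\label{top}
z\in A\otimes B\low\quad\Longleftrightarrow\quad z\in A_{\ge\lambda-\Lambda}\otimes B\;.
\end{equation}
The implication to the right holds because the weights of $B\low$ are at most $\Lambda$. For the converse, suppose that $z$ has a nonzero projection onto the part of $B$ with isospin $s>\Lambda$. In this projection consider the terms of lowest weight $\mu$ in $A$. Because $T_+z=0$, their factors in $B$ are top vectors. Hence $\mu=\lambda-s<\lambda-\Lambda$.

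Fix a weight $0\le\lambda\le\Lambda$ and a basis of weight vectors of $E$. Let $Z_p\subset\bigwedge^pE$ be spanned by the products of basis vectors whose weights satisfy
\begin{equation}\label{admissible}
\sum_{i=1}^p\min(\mu_i,0)\ge\lambda-\Lambda\;.
\end{equation}
These spaces are stable under $T_+$. We have $Z_0=\mathbb C$, $Z_1=E_{\ge\lambda-\Lambda}$ and $Z_2\subset(\bigwedge^2Z_1)_{\ge\lambda-\Lambda}$. The Koszul differential
\begin{equation}
\partial(x_1\wedge\dots\wedge x_p\otimes s)=\sum_i(-1)^{i-1}x_1\wedge\dots\wedge x_{i-1}\wedge x_{i+1}\wedge\dots\wedge x_p\otimes x_is
\end{equation}
maps $Z_p\otimes S$ to $Z_{p-1}\otimes S$ and commutes with $T_+$.

\begin{lemma}\label{lem:koszul}
For $j\ge1$, the sequence
\begin{equation}
Z_2\otimes S_{j-2}\longrightarrow Z_1\otimes S_{j-1}\longrightarrow S_j\longrightarrow0,
\end{equation}
restricted to top vectors of weight $\lambda$, is exact.
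\end{lemma}

\begin{proof}
For $\lambda<3J$ we have $Z_1=E$ and $Z_2=\bigwedge^2E$. The claim then follows from the exactness of the ordinary Koszul complex and from complete reducibility. Let $\lambda\ge3J$.

First, the whole complex $Z_\bullet\otimes S$ is exact in total degree $j\ge1$ and in every weight $\ge0$. It splits according to the monomial obtained by multiplying all factors. A monomial of weight $\ge0$ contains a variable $x$ of weight $\ge0$. We map $\zeta\otimes s$ to $x\wedge\zeta\otimes s/x$ if $x$ does not occur in $\zeta$, and to zero otherwise. This map $h$ respects~\eqref{admissible} and satisfies $\partial h+h\partial=1$.

Second, for $p\le3$ every vector of weight $\lambda+1$ in $Z_p\otimes S$ lies in the image of $T_+$. In a term $\zeta\otimes s$ the weight of $\zeta$ is at most $3J\le\lambda$. Thus $s$ has positive weight and $s=T_+s'$. We get $\zeta\otimes s=T_+(\zeta\otimes s')-T_+\zeta\otimes s'$, and conclude by descending induction on the weight of $\zeta$.

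Now let $z\in Z_p\otimes S$, with $p=0$ or $1$, be a top vector of weight $\lambda$ with $\partial z=0$. By the first step $z=\partial v$. Since $\partial T_+v=0$, the first step also gives $T_+v=\partial u$. By the second step $u=T_+u'$. Then $v-\partial u'$ is a top vector with image $z$.
\end{proof}

By~\eqref{top}, the lemma implies in particular that
\begin{equation}\label{chains}
S_j\low\ \text{is spanned by the elements}\ \pi(xp),\qquad x\in E,\quad p\in S_{j-1}\low\;.
\end{equation}

\section{From flat bilinears to gauge orbits}
\label{app:flat}

Here we prove theorem~\ref{thm:flat}. Let $R_d$ be the space of neutral polynomials of degree at most $d$. For $E$ we take the span of the neutral monomials of degrees $1,\ldots,\ell$ in the active multiplets. We can then use $J=\ell n/2$ and $\Lambda=5\ell n/2$.

The elements of $S$ are formal polynomials in these monomials, and complex conjugation extends to $S$. Multiplying out $p\in S$ gives a polynomial $\hat p$ in the fields. We grade $S$ also by the degree in the fields, which we call the field degree. Let $S^G$ be the algebra of singlets in $S$. By appendix~\ref{app:hyper} and averaging, every invariant $I$ of degree at most $d$ satisfies
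\begin{equation}\label{lift}
I-\hat p\in\cN_d\qquad\text{for some } p\in S^G\text{ of field degree at most } d\;.
\end{equation}
The difference consists of the terms which contain an inactive multiplet.

\paragraph{Multiplication operators.}
Flatness says that $R_k\low$ and $R_{k+\ell}\low$ give the same Hilbert space $\cH$ modulo null polynomials. Let $\Omega\in\cH$ be the class of $1$. For $x\in E$ we let $X_x$ map the class of $a\in R_k\low$ to the class of $\pi(xa)$. For $a,b\in R_k\low$ and $x,x'\in E$ we have
\begin{equation}\label{XX}
\langle b,X_xa\rangle=L(\bar b\,xa),\qquad
\langle b,X_xX_{x'}a\rangle=L\big(\bar b\,x\,\pi(x'a)\big)\;.
\end{equation}
Here we used that $\bar xb$ has degree at most $D$ and is thus orthogonal to null polynomials. The first equation shows that $X_x$ is well defined and that $X_x^\dagger=X_{\bar x}$.

\paragraph{Extension to all degrees.}
We construct an equivariant linear map $\iota:S\low\to\cH$ with
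\begin{equation}\label{iota}
\iota(1)=\Omega,\qquad \iota\big(\pi(xp)\big)=X_x\,\iota(p)\quad\text{for } x\in E,\ p\in S\low\;.
\end{equation}
Suppose that this has been done below $S_j$. By~\eqref{chains}, equation~\eqref{iota} prescribes $\iota$ on $S_j\low$. We have to show that the map $F(x\otimes p)=X_x\iota(p)$ vanishes on every $z\in E\otimes S_{j-1}\low$ with $\pi\partial z=0$. By equivariance we may assume that $z$ is a top vector. Since $\cH=\cH\low$, we may also assume that its weight is $\lambda\le\Lambda$. Then $\partial z=0$.

By~\eqref{top} and lemma~\ref{lem:koszul} we have $z=\partial v$ with a top vector $v\in Z_2\otimes S_{j-2}$. By~\eqref{top} again, $v\in Z_2\otimes S_{j-2}\low$. We write it as $v=\sum x\otimes x'\otimes p$, antisymmetric in $x,x'\in Z_1$, such that
\begin{equation}
z=\sum x\otimes x'p=\sum x\otimes\pi(x'p),\qquad F(z)=\sum X_xX_{x'}\iota(p)\;.
\end{equation}
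Choose representatives $a_p\in R_k\low$ of $\iota(p)$ which depend linearly and equivariantly on $p$. Then $\sum x\otimes x'a_p$ is a top vector of weight $\lambda$ in $Z_1\otimes R_{k+\ell}$. By~\eqref{top} it is unchanged when $\pi$ is applied to the second factor. Hence~\eqref{XX} and antisymmetry give
\begin{equation}
\langle b,F(z)\rangle=\sum L(\bar b\,xx'a_p)=0\qquad\text{for all } b\in R_k\low\;.
\end{equation}
This completes the construction of $\iota$.

We define the invariant functional $\omega(p)=\langle\Omega,\iota(\pi p)\rangle$ on $S$. For $p,p'\in S\low$ we have
\begin{equation}\label{gram}
\langle\iota(p'),\iota(p)\rangle=\omega(\bar p'p)\;.
\end{equation}
This is clear for $p'=1$. It passes from $p'$ to $\pi(xp')$ by~\eqref{iota} and $X_x^\dagger=X_{\bar x}$, since a product of different isospins contains no singlet.

\paragraph{Comparison with $L$.}
Let $p\in S\low$ have field degree at most $d$. We claim that $\iota(p)$ has a representative $a$ with
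\begin{equation}\label{compare}
a\in R_{\min(k,d)}\low,\qquad \hat p-a\in\cN_d\;.
\end{equation}
This holds for $p=1$. By~\eqref{chains} it suffices to treat $p=\pi(xp')$ with homogeneous $x$ and $p'$, where $\iota(p')$ already has such a representative $a'$. As $\cN_d$ is stable under $G$, it contains $\hat p-\pi(xa')$. If $d\le k$ we take $a=\pi(xa')$. Otherwise flatness gives an $a\in R_k\low$ which differs from $\pi(xa')$ by a null polynomial of degree at most $d$. This proves the claim.

For $I$ and $p$ as in~\eqref{lift}, we conclude that
\begin{equation}\label{agree}
L(I)=\omega(p)\qquad\text{whenever $L$ vanishes on $\cN_d$}\;.
\end{equation}

\paragraph{Decomposition.}
For $s\in S^G$ we put $M_s\iota(p)=\iota(sp)$. By~\eqref{gram} this is a well-defined operator on the image of $\iota$, with $M_s^\dagger=M_{\bar s}$. It commutes with the $X_x$, which generate this image from $\Omega$. Hence $M_s=0$ if and only if $\iota(s)=0$. By~\eqref{lift} and~\eqref{compare} with $d=k$, and by lemma~\ref{lem:null}, the $\iota(s)$ exhaust the singlets of $\cH$. The $M_s$ therefore form a commutative $*$-algebra of matrices of dimension $\nu$.

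Let $M_{e_1},\ldots,M_{e_\nu}$ be its minimal projections. The equation $M_sM_{e_i}=\omega_i(s)M_{e_i}$ defines distinct homomorphisms $\omega_i:S^G\to\mathbb C$ which respect conjugation. On $S^G$ we have $\omega=\sum_iw_i\omega_i$ with $w_i=\|\iota(e_i)\|^2>0$. If $p_\alpha\in S\low$ and $\sum_\alpha\bar p_\alpha p_\alpha$ is a singlet, then~\eqref{gram} gives
\begin{equation}\label{positive}
w_i\,\omega_i\Big(\sum_\alpha\bar p_\alpha p_\alpha\Big)=\sum_\alpha\|M_{e_i}\iota(p_\alpha)\|^2\ge0\;.
\end{equation}

\paragraph{Construction of the fields.}
We use the theorem of Procesi and Schwarz~\cite{PS} in the following form. \emph{Let a compact group act orthogonally on a Euclidean space $W$. A homomorphism from the algebra of real invariant polynomials to $\mathbb R$ is the evaluation at a point of $W$ if and only if it is nonnegative on $|\nabla s|^2$ for every real invariant $s$.}

Let $W$ be the space of linear functionals on $E$ which respect conjugation, so that $S$ is the algebra of polynomials on $W$. The components of $\nabla s$ have isospin at most $J$. By~\eqref{positive}, each $\omega_i$ is thus the evaluation at a point $\chi_i\in W$. We put $\chi_i(1)=1$ and check the assumptions of lemma~\ref{lem:abelian}.

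The elements $p\in S_0+S_1+S_2$ with $\hat p=0$ form a representation with isospins at most $2J$. For them, \eqref{XX} gives $\langle b,\iota(p)\rangle=L(\bar b\hat p)=0$ for all $b\in R_k\low$, so $\iota(p)=0$. Applying~\eqref{positive} to an orthonormal basis of this representation we find $p(\chi_i)=0$. This is~\eqref{binom}.

Next let $b\in R_k\low$ represent $\iota(e_i)$. For an active multiplet we get
\begin{equation}
w_i\,\chi_i(\varphi_a^\dagger\varphi_a)=L(\bar b\,\varphi_a^\dagger\varphi_a\,b)\ge0\;.
\end{equation}
For the components $z_j$ of $\varphi_a$, the hermitian matrix $\chi_i(z_j\bar z_{j'})$ therefore has nonnegative trace. By~\eqref{binom} its rank is at most one, so its diagonal is nonnegative.

Lemma~\ref{lem:abelian} now gives configurations $\varphi_{(i)}$, with the inactive multiplets set to zero, such that $\omega_i(p)=\hat p(\varphi_{(i)})$. They are inequivalent because the $\omega_i$ are distinct. Equation~\eqref{mixture} follows from~\eqref{agree} and lemma~\ref{lem:null}. If $D$ is even and $\rank\K^{(1,0)}=1$, then $\nu=1$, and~\eqref{mixture} holds up to degree $2D$. All entries of the matrices are then those of $\varphi_{(1)}$.

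\paragraph{Uniqueness.}
In this last case let $\varphi$ be any configuration with the given matrices. Then $L$ is the average over the orbit of $\varphi$. The null polynomials vanish on this orbit, and so does $\cN_d$ for every $d$. By~\eqref{lift} and~\eqref{compare} we get $I(\varphi)=\omega(p)=I(\varphi_{(1)})$ for the invariants of all degrees. The invariants of a compact group separate its orbits, so $\varphi$ is gauge equivalent to $\varphi_{(1)}$. \qed

\section{The degree at which the bilinears become flat}
\label{app:domain}

Here we prove theorem~\ref{thm:domain}. Throughout, $D\ge D_0$ is even, (A) and (B) hold, and $\rank\K^{(1,0)}=1$. Given (A) and (B), the last condition is equivalent to~\eqref{quadric}. We shall use (C) only in the form
\begin{equation}\label{ranks}
\rank\K^{(r,0)}_{D_0}\le r\;.
\end{equation}

For $D\ge2D_0$ this is automatic, in analogy with the multiplicity bound for ergodic actions~\cite{HLS}. Let $\Phi_1,\ldots,\Phi_t$ be composites of type $(r,0)$ and degree at most $D/2$ with $L(\Phi_\beta^\dagger\Phi_\alpha)=\delta_{\alpha\beta}$. Put $P=\sum_\alpha\Phi_\alpha\Phi_\alpha^\dagger$. By lemma~\ref{lem:null} we have $L(\tr P^2)=t$ and $L((\tr P)^2)=t^2$. The squared norm of the traceless part of $P$ thus has the value $t-t^2/r\ge0$, so $t\le r$.

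By theorem~\ref{thm:flat} it remains to derive flatness from~\eqref{ranks}. The sum of the ranks in~\eqref{flat} equals one for $k=0$, and it is at most $\rho(\rho+1)/2$ up to degree $D_0$. It cannot grow in each of $\rho(\rho+1)/2$ successive steps of length $\ell$. This settles the case in which $D_0$ is the second number in~\eqref{D0}.

From now on let $D_0=36mc^2$. We assume $n\ge1$, since for $n=0$ the matrices are flat at $k=0$. The idea is to move every new composite of small isospin into one of only four blocks, by multiplying it with a composite of degree $2c$.

We identify a composite of isospin $s$ with the binary form $A(\xi)=\Delta_{i_1\ldots i_{2s}}\xi^{i_1}\cdots\xi^{i_{2s}}$ of its symmetric tensor. The product of two forms is again a composite, and their isospins and hypercharges add.

\begin{lemma}\label{lem:product}
If $A$ and $B$ are not null and their degrees in the fields add up to at most $D$, then $AB$ is not null.
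\end{lemma}

\begin{proof}
We use the identity behind Bombieri's inequality~\cite{BBEM,Reznick}. Let $|\cdot|$ be the invariant norm on forms for which $|1|=1$ and $\partial/\partial\xi^i$ is adjoint to $\xi^i$. The Leibniz rule gives, with multi-indices $\alpha$,
\begin{equation}
|AB|^2=\sum_\alpha\frac1{\alpha!}\,\Big|\big(\overline{\partial^\alpha A}\big)(\partial_\xi)\,B\Big|^2,
\end{equation}
where the bar conjugates the coefficients. The terms in which $A$ is differentiated down to a constant add up to $|A|^2|B|^2$. The others are sums of squared moduli of polynomials of degree at most $D$. Hence
\begin{equation}
L(|AB|^2)\ge L(|A|^2|B|^2)=L(|A|^2)\,L(|B|^2)>0\;.
\end{equation}
The equality follows from lemma~\ref{lem:null}, since one of the invariants $|A|^2$, $|B|^2$ has degree at most~$D$.
\end{proof}

Let $f=\sum_j\binom njf_j(\xi^1)^{n-j}(\xi^2)^j$ be the form of an active multiplet of multiplicity $n+1$. Let $\tilde f$ be the form of its conjugate, with the indices lowered by $\epsilon$. Contracting $i$ pairs of indices of $f$ and $\tilde f$ gives a neutral composite $u_i$ of degree two and isospin $n-i$, for $0\le i\le n$. The composite $u_0=f\tilde f$ is not null by lemma~\ref{lem:product}. Neither is $u_n$, a nonzero multiple of the squared norm of the multiplet.

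The $u_i$ are the classical transvectants, whose quadratic relations have been studied in~\cite{AC}. We derive one relation which limits the gaps between the $u_i$ that are not null.

\begin{lemma}\label{lem:gap}
Let $0\le t<j\le n$. If $u_i$ is null for all $t<i<j$, and $j\ge2t+3$, then $u_j$ is null.
\end{lemma}

\begin{proof}
We use the symbolic method~\cite{GY}. Define the linear map
\begin{equation}
\cU[z_1^{i_1}z_2^{i_2}z_3^{i_3}z_4^{i_4}]=f_{i_1}\tilde f_{i_2}f_{i_3}\tilde f_{i_4},\qquad 0\le i_1,\ldots,i_4\le n,
\end{equation}
and put $x=z_1-z_2$, $v=z_1+z_2$, $x'=z_3-z_4$, $v'=z_3+z_4$. With a suitable sign of $u_i$,
\begin{equation}
u_i=\cU\big[x^i(\xi^1+z_1\xi^2)^{n-i}(\xi^1+z_2\xi^2)^{n-i}\big]
=\sum_b\binom{2n-2i}{b}u_{i,b}\,(\xi^1)^{2n-2i-b}(\xi^2)^b\;.
\end{equation}
Comparing coefficients we find, whenever the total degree on the left is at most $n$,
\begin{equation}\label{umbral}
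\cU[x^i]=u_{i,0},\qquad \cU[x^iv]=2u_{i,1},\qquad
\cU[x^iv^2]=4u_{i,2}+\frac{u_{i+2,0}}{2(n-i)-1}\;.
\end{equation}
The same holds for the primed variables. Consider the polynomial
\begin{equation}
4(z_1-z_3)(z_2-z_4)(x+x')^{j-2}=\big[(v-v')^2-(x-x')^2\big](x+x')^{j-2}\;.
\end{equation}
It is odd under $z_1\leftrightarrow z_3$, so $\cU$ annihilates it. On each monomial of the right-hand side, $\cU$ factorizes into an unprimed and a primed part. The exponents of $x$ and $x'$ add up to at least $j-2\ge2t+1$, so one of them exceeds $t$. By~\eqref{umbral} and lemma~\ref{lem:null}, all terms are therefore null, except possibly those from $x^{j-2}v^2-x^j$ and its primed counterpart. It follows that
\begin{equation}
2\left(\frac1{2(n-j)+3}-1\right)u_{j,0}\,u_{0,0}
\end{equation}
is null. The numerical factor is not zero, and $u_{j,0}u_{0,0}$ is a component of $u_ju_0$. By lemma~\ref{lem:product}, $u_j$ is null.
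\end{proof}

Call an index $i$ good if $u_i$ is not null. The indices $0$ and $n$ are good. For $0\le t<n$, lemma~\ref{lem:gap} shows that the largest good index $i\le t$ satisfies $t+1\le2i+2$. The remainder $t'=t-i$ thus obeys $t'-1\le(t-1)/2$. After $\lceil\log_2m\rceil$ such steps the remainder is $0$ or $1$.

Now let $s\le\Lambda=5\ell n/2$ be an isospin. We first subtract $n$ from $\lfloor s\rfloor$ as often as possible, which is at most $5\ell/2$ times, and then proceed as above. Filling up with the index $0$, we obtain $c$ good indices whose sum is $\lfloor s\rfloor$ or $\lfloor s\rfloor-1$. Let $g_s$ be the product of the corresponding $u_i$. It is neutral, has degree $2c$, and is not null by lemma~\ref{lem:product}. For any composite $A$ of isospin $s$, the multiplicity of $g_sA$ is one of
\begin{equation}\label{four}
2cn+1,\quad 2cn+2,\quad 2cn+3,\quad 2cn+4\;.
\end{equation}

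Put $k_i=i(4c+\ell)$ for $0\le i\le8cn+11$. Since $c\ge5$, $\ell\le2c/5$ and $n\le m-1$, we have
\begin{equation}
k_i\le(8cn+11)(4c+\ell)\le8cm\cdot\tfrac{22}5\,c\le D_0\;.
\end{equation}
Suppose that the matrices are flat at none of the degrees $k_i$ with $i\le8cn+10$. For each of them there is then a neutral composite $A_i$ of isospin $s_i\le\Lambda$ and degree at most $k_i+\ell$, which is not null and whose components are orthogonal to $R_{k_i}$.

By lemma~\ref{lem:product}, $B_i=g_{s_i}A_i$ is not null. Its components lie in $R_{k_i+\ell+2c}=R_{k_{i+1}-2c}$. They are orthogonal to $R_{k_i-2c}$, because $\langle b,ga\rangle=\langle\bar gb,a\rangle$ for components $g$ of $g_{s_i}$ and $a$ of $A_i$. Hence the $B_i$ are $8cn+11$ mutually orthogonal composites, none of them null, with the multiplicities~\eqref{four}. By~\eqref{ranks}, however, the ranks of these four blocks add up to at most $8cn+10$.

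This contradiction shows that the matrices are flat at one of the degrees $k_i$. Theorem~\ref{thm:flat} then gives the configuration and its uniqueness. \qed

\begin{thebibliography}{99}

\bibitem{Maniatis:2006fs}
M.~Maniatis, A.~von Manteuffel, O.~Nachtmann and F.~Nagel, \emph{Stability and symmetry breaking in the general two-Higgs-doublet model}, Eur. Phys. J. C {\bf 48} (2006) 805.

\bibitem{Nishi:2006tg}
C.~C.~Nishi, \emph{CP violation conditions in N-Higgs-doublet potentials}, Phys. Rev. D {\bf 74} (2006) 036003.

\bibitem{Ivanov:2006yq}
I.~P.~Ivanov, \emph{Minkowski space structure of the Higgs potential in 2HDM}, Phys. Rev. D {\bf 75} (2007) 035001.

\bibitem{Ivanov:2010ww}
I.~P.~Ivanov and C.~C.~Nishi, \emph{Properties of the general NHDM. I. The orbit space}, arXiv:1004.1799.

\bibitem{Maniatis:2015gma}
M.~Maniatis and O.~Nachtmann, \emph{Stability and symmetry breaking in the general $n$-Higgs-doublet model}, Phys. Rev. D {\bf 92} (2015) 075017.

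\bibitem{Maniatis:2024}
M.~Maniatis, \emph{Electroweak gauge invariant Higgs multiplets}, arXiv:2409.03003.

\bibitem{Abud:1981tf}
M.~Abud and G.~Sartori, \emph{The geometry of orbit space and natural minima of Higgs potentials}, Phys. Lett. B {\bf 104} (1981) 147.

\bibitem{Kim:1981xu}
J.~S.~Kim, \emph{General method for analyzing Higgs potentials}, Nucl. Phys. B {\bf 196} (1982) 285.

\bibitem{PS}
C.~Procesi and G.~Schwarz, \emph{Inequalities defining orbit spaces}, Invent. Math. {\bf 81} (1985) 539.

\bibitem{Derksen1}
H.~Derksen, \emph{Polynomial bounds for rings of invariants}, Proc. Amer. Math. Soc. {\bf 129} (2001) 955.

\bibitem{Derksen2}
H.~Derksen, \emph{Degree bounds for syzygies of invariants}, arXiv:math/0205174.

\bibitem{KW}
H.~Kraft and J.~Weyman, \emph{Degree bounds for invariants and covariants of binary forms}, preprint (1999).

\bibitem{BEKK}
T.~Bendory, D.~Edidin, J.~Katz and S.~Kreymer, \emph{Orbit recovery for spherical functions}, arXiv:2508.02674.

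\bibitem{Kannike}
K.~Kannike, \emph{Constraining the Higgs trilinear coupling from an SU(2) quadruplet with bounded-from-below conditions}, arXiv:2311.17995.

\bibitem{JL}
D.~Jur\v{c}iukonis and L.~Lavoura, \emph{On the addition of a large scalar multiplet to the Standard Model}, arXiv:2404.07897.

\bibitem{MJL}
A.~Milagre, D.~Jur\v{c}iukonis and L.~Lavoura, \emph{Vacuum stability conditions for new SU(2) multiplets}, arXiv:2505.05272.

\bibitem{CKS}
J.~Cimpri\v{c}, S.~Kuhlmann and C.~Scheiderer, \emph{Sums of squares and moment problems in equivariant situations}, arXiv:0808.0034.

\bibitem{RTAL}
C.~Riener, T.~Theobald, L.~Jansson Andr\'en and J.~B.~Lasserre, \emph{Exploiting symmetries in SDP-relaxations for polynomial optimization}, arXiv:1103.0486.

\bibitem{CF}
R.~E.~Curto and L.~A.~Fialkow, \emph{Solution of the truncated complex moment problem for flat data}, Mem. Amer. Math. Soc. {\bf 119} (1996), no.~568.

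\bibitem{MS}
B.~Mourrain and K.~Schm\"udgen, \emph{Flat extensions in $*$-algebras}, arXiv:1406.4975.

\bibitem{Lasserre}
J.~B.~Lasserre, \emph{Global optimization with polynomials and the problem of moments}, SIAM J. Optim. {\bf 11} (2001) 796.

\bibitem{Steinitz}
E.~Steinitz, \emph{Bedingt konvergente Reihen und konvexe Systeme}, J. Reine Angew. Math. {\bf 143} (1913) 128.

\bibitem{SVdB}
\v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. {\bf 210} (2017) 3.

\bibitem{HLS}
R.~H{\o}egh-Krohn, M.~B.~Landstad and E.~St{\o}rmer, \emph{Compact ergodic groups of automorphisms}, Ann. of Math. {\bf 114} (1981) 75.

\bibitem{BBEM}
B.~Beauzamy, E.~Bombieri, P.~Enflo and H.~L.~Montgomery, \emph{Products of polynomials in many variables}, J. Number Theory {\bf 36} (1990) 219.

\bibitem{Reznick}
B.~Reznick, \emph{An inequality for products of polynomials}, Proc. Amer. Math. Soc. {\bf 117} (1993) 1063.

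\bibitem{AC}
A.~Abdesselam and J.~Chipalkatti, \emph{The higher transvectants are redundant}, arXiv:0801.1533.

\bibitem{GY}
J.~H.~Grace and A.~Young, \emph{The Algebra of Invariants}, Cambridge University Press (1903).

\end{thebibliography}
\end{document}
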